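\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{How many Laplace transforms are there\\ on a convex cone?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every proper convex cone in $\R^d$ we find the order of the metric and bracketing entropy in $L^p$, $1\le p\le2$, of the Laplace transforms of probability measures on the cone, and the order of the small deviation exponent of the associated Gaussian field. One integral of the characteristic function of the cone gives both, with constants that do not depend on the cone. The entropy has order $|\log\eps|^{2d+1}$ exactly when the cone is polyhedral, and the sharp constant is then an explicit multiple of its number of flags. On polyhedral cones, the nonparametric maximum likelihood estimator of a completely monotone density attains the minimax rate $(\log n)^{2d}/n$ under a regularity condition on the true density.
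\end{abstract}

\section{Introduction}

Let $K\subset\R^d$ be a proper cone, that is, a closed convex cone that has interior points and contains no line. Let $K^*=\{t:\ip tx\ge0\text{ for all }x\in K\}$ be its dual. A measure $\mu$ on $K$ has the Laplace transform
\[
f(t)=\int_Ke^{-\ip tx}\mu(dx),\qquad t\in K^*.
\]
By the theorem of Bernstein, Hausdorff, Widder and Choquet (see \cite{SS}), these transforms are the completely monotone functions on $\inte K^*$. We write $\cM$ for the class of those with $\mu(K)\le1$. Probability measures give a dense subclass in all the norms used below, since missing mass can be sent to infinity. When $K$ is the orthant, $\cM$ contains the survival functions of all mixtures of independent exponential lifetimes. When $K$ is the cone of positive semidefinite matrices, normalized transforms are the densities of scale mixtures of a Wishart law.

The characteristic function of the cone is
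\[
\psi(x)=\int_{K^*}e^{-\ip tx}\,dt,\qquad x\in\inte K .
\]
Fix $x_0\in\inte K$, scaled so that $\psi(x_0)=1$, and let
\[
D=\{t\in K^*:\ip t{x_0}\le1\}.
\]
We denote by $N(\eps,p)$ the least number of $L^p(D)$ balls of radius $\eps$ that cover $\cM$. We denote by $N_{[\,]}(\eps,p)$ the least number of brackets $\{f:\underline f\le f\le\overline f\}$ with $\|\overline f-\underline f\|_{L^p(D)}\le\eps$ that cover it. Thus $N\le N_{[\,]}$. The Gaussian field associated with $\cM$ is
\[
Y(x)=\int_De^{-\ip tx}\,\cB(dt),\qquad x\in K,
\]
where $\cB$ is white noise.

For $K=[0,\infty)$ we have $D=[0,1]$. In this case Gao, Li and Wellner \cite{GLW} proved that $\log N(\eps,2)$, $\log N_{[\,]}(\eps,2)$ and $-\log\PP(\sup|Y|\le\eps)$ all have order $|\log\eps|^3$. Their statistical aim was the rate of the maximum likelihood estimator (MLE) studied by Jewell \cite{Je}. Aurzada, Gao, K\"uhn, Li and Shao \cite{AGKLS} extended the estimates to a family of weighted kernels. Letwin and Sawhney \cite{LS} recently found the small deviation constant $2/(3\pi^2)$, in solving a problem of Salem, Zygmund and Erd\H os on random polynomials. In several variables, Karol' and Nazarov \cite{KN} obtained $L^2$ small deviations for tensor products of smooth processes. Among cones, only the orthant and its linear images have this product structure, and we know of no estimate for any other cone.

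Our main result covers all cones. Put
\[
\Phi(r)=\int_{x_0+K}\psi(x)\,\log_+^{d+1}\frac{\psi(x)}r\,dx .
\]

\begin{theorem}\label{t1}
Let $K$ be a proper cone and $1\le p\le2$. If $0<r<r_0$ and $\eps=r^{1/p}\Phi(r)^{1/p-1}$, then
\[
\log N(\eps,p)\asymp\log N_{[\,]}(\eps,p)\asymp\Phi(r).
\]
The number $r_0>0$ and the implied constants depend only on $d$ and $p$. The lower bound holds for all $1\le p<\infty$.
\end{theorem}

\begin{theorem}\label{t2}
For every proper cone and $0<\eps<\eps_0$,
\[
-\log\PP\Big(\sup_{x\in K}|Y(x)|\le\eps\Big)\asymp\Phi(\eps^2),
\]
where $\eps_0>0$ and the implied constants depend only on $d$.
\end{theorem}

On the half-line $\Phi(r)=\frac13|\log r|^3$. On curved cones the answer can be a power of $\eps$. For the Lorentz cone in $\R^d$, $d\ge3$, a point has eigenvalues $\lambda_1\ge\lambda_2$, with $\psi\propto(\lambda_1\lambda_2)^{-d/2}$ and $dx\propto(\lambda_1-\lambda_2)^{d-2}d\lambda$. For $m\times m$ positive semidefinite matrices, $m\ge2$, we have $\psi\propto\prod\lambda_i^{-(m+1)/2}$ and $dx\propto\prod_{i<j}|\lambda_i-\lambda_j|\,d\lambda$. Taking $x_0$ proportional to the identity and integrating gives
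\[
\begin{array}{lcc}
&\Phi(r)&\log N(\eps,2)\\[2pt]
\text{Lorentz}&r^{-(d-2)/d}&\eps^{-(d-2)/(d-1)}\\
\text{positive semidefinite}&r^{-(m-1)/(m+1)}&\eps^{-(m-1)/m}
\end{array}
\]
up to constants. Corollary~\ref{cor} shows that no cone in $\R^d$ has larger order than the Lorentz cone.

At the other extreme we obtain exact asymptotics. A \emph{flag} of a polyhedral cone $K$ is a chain of faces $\{0\}=F_0\subset F_1\subset\dots\subset F_d=K$ with $\dim F_k=k$. The cones $K$ and $K^*$ have the same number of flags, and the orthant has $d!$. Set
\[
A_p(K)=\frac{\#\{\text{flags of }K\}}{d!\,(2d+1)!}\Big(\frac{2p}{\pi^2}\Big)^d
\]
if $K$ is polyhedral, and $A_p(K)=\infty$ otherwise.

\begin{theorem}\label{t3}
For every proper cone and every $1\le p<\infty$,
\[
\lim_{\eps\to0}\frac{\log N(\eps,p)}{|\log\eps|^{2d+1}}
=\lim_{\eps\to0}\frac{\log N_{[\,]}(\eps,p)}{|\log\eps|^{2d+1}}=A_p(K),
\]
and
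\[
\lim_{\eps\to0}\frac{-\log\PP(\sup_K|Y|\le\eps)}{|\log\eps|^{2d+1}}=A_2(K).
\]
\end{theorem}

For $d=1$ the last limit is the constant of \cite{LS}. Flags are known to govern the floating bodies of polytopes \cite{Sc} and the volume growth of their Hilbert and Funk geometries \cite{VW,FVW}, and Vernicos \cite{Ve} characterized polytopes by this growth. Gao and Wellner \cite{GW} found a related contrast between polytopes and balls for the entropy of convex functions.

We return finally to the statistical problem. Let $\cG$ be the class of densities
\[
g(t)=\int_{\inte K}\frac{e^{-\ip tx}}{\psi(x)}\,G(dx),\qquad t\in K^*,
\]
where $G$ is a probability measure. Let $\hat g_n$ maximize the likelihood of $n$ independent observations over all of $\cG$. It exists by the compactness argument of \cite{Li}, because the kernel tends to zero at $\partial K$ and at infinity. For $\beta>d$ let
\[
\cG_{\beta,A}=\{g\in\cG:\ g(t)\le A(1+\ip t{x_0})^{-\beta},\ g(t/2)\le Ag(t)\text{ for all }t\}.
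\]
We write $d_H$ for the Hellinger distance and $R_n=\inf_{\tilde g_n}\sup_{g\in\cG_{\beta,A}}\E\,d_H^2(\tilde g_n,g)$ for the minimax risk.

\begin{theorem}\label{t4}
Let $\beta>d$, and let $A$ be large enough in terms of $d$ and $\beta$. If $K$ is polyhedral, then as $n\to\infty$
\[
\sup_{g\in\cG_{\beta,A}}\E\,d_H^2(\hat g_n,g)\asymp R_n\asymp\frac{(\log n)^{2d}}n .
\]
If $K$ is not polyhedral, then $nR_n/(\log n)^{2d}\to\infty$.
\end{theorem}

For Gaussian location mixtures, minimax optimality of the MLE was recently proved in \cite{HM,WL}. On non-polyhedral cones we do not determine the rate of the MLE, nor the order of the entropy for $p>2$.

Section 2 cuts the cone into cells and counts them. Sections 3 and 4 prove Theorems \ref{t1} and \ref{t2}. They develop two ideas of \cite{GLW}: Taylor expansion on blocks, and a determinant estimate. No determinant identity is available on a general cone, and we replace it by a diagonal conjugation that decouples the cells. Sections 5 and 6 prove Theorems \ref{t3} and \ref{t4}. In Sections 2--4, the constants $c,C$ and those implied by $\lesssim$ and $\asymp$ depend only on $d$ and $p$. Afterwards they may also depend on $K,x_0,\beta,A$.

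\section{Geometry of the Cone}

We write $x\le y$ when $y-x\in K$, and order the variable $t$ by $K^*$ in the same way. Thompson's metric on $\inte K$ is
\[
\rho(x,y)=\inf\{s\ge0:e^{-s}x\le y\le e^sx\},
\]
and $B(x,s)$ denotes its closed balls. Since $\psi$ is decreasing and homogeneous of degree $-d$, the function $\log\psi$ is $d$-Lipschitz for $\rho$.

For $x\in\inte K$, the pyramid $\Delta_x=\{t\in K^*:\ip tx\le1\}$ has volume $\psi(x)/d!$. Its centroid $t_x$ satisfies $\ip{t_x}x=d/(d+1)$. Minkowski's inclusion $t_x-\Delta_x\subset d(\Delta_x-t_x)$ gives
\begin{equation}\label{cent}
t\le(d+1)t_x\qquad(t\in\Delta_x).
\end{equation}
It also shows that $\Gamma_x=\conv(\Delta_x\cup-\Delta_x)$ has volume $\asymp\psi(x)$. The polar of $\Gamma_x$ is $\{y:-x\le y\le x\}$, the unit ball of a norm $\|\cdot\|_x$.

Choose an Auerbach basis $w_1,\dots,w_d$ for this norm. This means that $\|w_k\|_x=1$ and that the dual basis $w_k^*$ lies in $\Gamma_x$. Each of the two polar bodies lies between the cross-polytope and the parallelepiped spanned by its basis. Consequently
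\begin{equation}\label{vol}
|\det(w_1^*,\dots,w_d^*)|\asymp\psi(x),\qquad |B(x,s)|\asymp\frac{(\sinh s)^d}{\psi(x)},
\end{equation}
since $B(x,s)=x\cosh s+\{y:\|y\|_x\le\sinh s\}$.

Define $\eta$ by $2d(e^\eta-1)=1/e$, so that $e^{d\eta}<2$ and $e^{2\eta}<2$. Let $X\ni x_0$ be a maximal $\eta$-separated subset of $x_0+K$. Partition $x_0+K$ into Borel cells $Q_a\subset B(a,\eta)$, $a\in X$, and put $\psi_a=\psi(a)\le1$. The balls $B(a,\eta/3)$ are disjoint, and each has measure $\asymp1$ for $\psi(x)dx$. Hence by \eqref{vol}
\begin{equation}\label{pack}
\#\big(X\cap B(x,s)\big)\lesssim e^{2ds}.
\end{equation}

\begin{lemma}\label{L2}
The Laplace transform maps $L^2(K^*)$ to $L^2(K)$, and $L^2(K)$ to $L^2(K^*)$, with norm at most $C$.
\end{lemma}

\begin{proof}
Extend $e^{-u}$, $u\ge0$, to a Schwartz function on $\R$ whose moments of order $0,\dots,d$ vanish. Then $e^{-u}=\int k(\lambda)e^{i\lambda u}d\lambda$ for $u\ge0$, where $k$ is Schwartz and $k(\lambda)=O(|\lambda|^{d+1})$. Since $\ip tx\ge0$ on $K^*\times K$, Plancherel's theorem bounds the norm by $(2\pi)^{d/2}\int|k(\lambda)||\lambda|^{-d/2}d\lambda$.
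\end{proof}

For $0<r\le1$ put $\Lambda_a=1+\log(\psi_a/r)$ and
\[
V(r)=\#\{a:\psi_a\ge r\},\qquad W(r)=\sum_{\psi_a\le r}\psi_a,\qquad S(r)=\sum_{\psi_a\ge r}\Lambda_a^{d+1}.
\]

\begin{lemma}\label{count}
There is $\kappa=\kappa(d)>0$ such that, for $r\le1/2$ and $0<\lambda\le1$,
\[
W(\lambda r)\lesssim\lambda^\kappa\,rV(r),\qquad S(r/2)\lesssim S(r).
\]
Moreover $\Phi(r)\asymp S(r)$ for $r\le c$.
\end{lemma}

\begin{proof}
Let $a\in X$. If $b\in X$ and $b\ge e^{-\eta}a$, then $B(b,\eta/3)\subset a/2+K$. Applying Lemma \ref{L2} to $e^{-\ip ta/2}$, we get
\begin{equation}\label{carl}
\sum_{b\ge e^{-\eta}a}\psi_b\lesssim\int_{a/2+K}\psi^2\lesssim\psi_a .
\end{equation}
In particular $W(1)<\infty$. Suppose $\psi_b\le v\le1$. The segment from $x_0$ to $b$ contains a point $x\le b$ with $\psi(x)=v$. If $x\in Q_a$, then $b\ge e^{-\eta}a$ and $v/2<\psi_a<2v$. Therefore \eqref{carl} gives
\begin{equation}\label{hole}
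W(v)\le C\sum_{v/2<\psi_a<2v}\psi_a\le C\big(W(2v)-W(v/2)\big).
\end{equation}
It follows that $W(v/2)\le\frac C{C+1}W(2v)$, and by iteration $W(\lambda r)\lesssim\lambda^\kappa W(r)$. Taking $v=2r$ in \eqref{hole} gives $W(r)\lesssim rV(r)$. This proves the first estimate. Next, $V(r/2)\le V(r)+2W(r)/r\lesssim V(r)$, which gives the second.

Integrating over the cells shows that $\Phi(r)\lesssim S(r/2)$. The balls $B(2a,\eta/3)$ are disjoint subsets of $x_0+K$ on which $\psi\ge2^{-d-1}\psi_a$. Integrating over them shows that $\Phi(2^{-d-1}r/e)\gtrsim S(r)$. The second estimate now yields $\Phi\asymp S$.
\end{proof}

\section{Upper Bound Estimate}

Let $w_1,\dots,w_d$ be the Auerbach basis at $a\in X$. For multi-indices $\alpha$ put
\[
g_{a,\alpha}(t)=e^{-\ip ta}\prod_{k=1}^d\frac1{\alpha_k!}\Big(-\frac{\ip t{w_k}}{2d}\Big)^{\alpha_k},\qquad E_a(t)=e^{-\ip ta/2}.
\]
For $x\in Q_a$, the numbers $y_k=2d\ip{w_k^*}{x-a}$ satisfy $|y_k|\le1/e$. Since $|\ip t{w_k}|\le\ip ta$ on $K^*$, we have there
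\begin{equation}\label{taylor}
e^{-\ip tx}=\sum_\alpha y^\alpha g_{a,\alpha}(t),\qquad\sum_\alpha|g_{a,\alpha}|\le E_a .
\end{equation}

\begin{lemma}\label{bessel}
For $1\le p\le2$, $\ \|\sum_a\delta_aE_a\|_{L^p(K^*)}^p\lesssim\sum_a|\delta_a|^p\psi_a$.
\end{lemma}

\begin{proof}
For $p=1$ use $\|E_a\|_1=2^d\psi_a$. The balls $B(a/4,\eta/3)$ are disjoint and have volume $\asymp1/\psi_a$. Also $E_a(t)\le e^{-\ip tx}$ for $x$ in the ball. So $\sum|\delta_a|E_a$ is dominated by the Laplace transform of $C\sum|\delta_a|\psi_a1_{B(a/4,\eta/3)}$, and Lemma \ref{L2} gives the case $p=2$. The Riesz--Thorin theorem gives the rest.
\end{proof}

We now construct the brackets. Fix $r\le1/2$, write $S=S(r)$, and put
\[
\delta_a=\frac r{S\psi_a}\quad\text{if }\psi_a\ge r,\qquad
\delta_a=\frac{1+\log(r/\psi_a)}S\quad\text{if }\psi_a<r .
\]
Let $f\in\cM$, and translate its measure by $x_0$, so that $\mu$ is carried by $x_0+K$. By \eqref{taylor},
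\[
e^{-\ip t{x_0}}f(t)=\sum_{a,\alpha}c_{a,\alpha}g_{a,\alpha}(t),\qquad c_{a,0}=\mu(Q_a),\quad|c_{a,\alpha}|\le e^{-|\alpha|}\mu(Q_a).
\]
Round $c_{a,\alpha}/\delta_a$ towards zero to an integer $j_{a,\alpha}$. This changes the sum by at most $\sum\delta_aE_a$ at every point. Since $e^{\ip t{x_0}}\le e$ on $D$, each array $(j_{a,\alpha})$ determines a bracket. By Lemmas \ref{bessel} and \ref{count}, the $p$th power of its size is at most
\[
C\sum_a\delta_a^p\psi_a\lesssim S^{-p}\,rV(r)\le rS^{1-p}.
\]

It remains to count the arrays. The integers $M_a=j_{a,0}\ge0$ satisfy $\sum M_a\delta_a\le1$, and $|j_{a,\alpha}|<(M_a+1)e^{-|\alpha|}$. Given $M_a=M$, the integers $(j_{a,\alpha})_\alpha$ thus have one possible value if $M=0$. If $M\ge1$ they have at most $e^{q(M)}$ values, where $q(M)=C(1+\log M)^{d+1}$. Choose $\lambda_0=\lambda_0(d)$ such that
\[
q(M)\le\lambda_0\big((1+\log s)^{d+1}+M/s\big)\qquad(M,s\ge1),
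\]
and put $\lambda=2\lambda_0+1$. Because $\exp(\lambda S(1-\sum M_a\delta_a))\ge1$, the number of arrays is at most
\[
e^{\lambda S}\prod_{a\in X}\Big(1+\sum_{M\ge1}e^{q(M)-\lambda S\delta_aM}\Big).
\]
If $\psi_a\ge r$, the choice $s=\psi_a/r$ bounds the factor by $\exp(C\Lambda_a^{d+1})$. If $\psi_a<r$, the choice $s=1$ bounds it by $1+\psi_a/r$. As $W(r)/r\lesssim S$, we conclude that
\begin{equation}\label{up}
\log N_{[\,]}\big(Cr^{1/p}S(r)^{1/p-1},p\big)\lesssim S(r).
\end{equation}

The same expansion applies to the field. Put $\zeta_{a,\alpha}=\int_De^{\ip t{x_0}}g_{a,\alpha}(t)\,\cB(dt)$, a Gaussian variable of variance at most $e^2\psi_a$. If $x+x_0\in Q_a$, then $Y(x)=\sum_\alpha y^\alpha\zeta_{a,\alpha}$. So $\sup|Y|\le\eps$ whenever $|\zeta_{a,\alpha}|\le c\eps e^{|\alpha|/2}$ for all $a,\alpha$. For a standard normal variable $\zeta$, the function $\omega(s)=-\log\PP(|\zeta|\le s)$ satisfies
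\begin{equation}\label{omega}
\omega(s)\lesssim\min\{1+\log_+(1/s),\,s^{-2}\}.
\end{equation}
\v Sid\'ak's inequality \cite{Si} says that the probability of an intersection of symmetric slabs is at least the product of their probabilities. With $r=\eps^2$ it gives
\begin{equation}\label{sbup}
-\log\PP(\sup|Y|\le\eps)\le\sum_{a,\alpha}\omega\Big(\frac{c\eps e^{|\alpha|/2}}{e\sqrt{\psi_a}}\Big)\lesssim S(r)+\frac{W(r)}r\lesssim S(r).
\end{equation}

\section{Lower Bound Estimate}

Here $1\le p<\infty$. We shall use about $\Lambda_a^d$ exponentials for each cell $a$ in a separated family, and bound the determinant of their averages over small parallelepipeds. Write $t_a$ for the centroid of $\Delta_a$. The following lemma controls the interaction between two cells.

\begin{lemma}\label{dist}
For $a,b\in X$ put $U=(d+1)\ip{t_a}b$, $\ell=\log_+U$ and $\delta=\log(\psi_b/\psi_a)$. Then
\[
b\le Ua,\qquad\delta\ge-d\ell,\qquad\rho(a,b)\le d\ell+\delta_+ .
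\]
\end{lemma}

\begin{proof}
Pairing \eqref{cent} with $b$ gives $b\le Ua$, and hence $\delta\ge-d\log U$. It also follows that $\Delta'=\Delta_a/U$ lies in $\Delta_b$. Let $t\in\Delta_b$ and $h=U\ip ta$. If $h>1$, the pyramid with apex $t$ over the base of $\Delta'$ lies in $\Delta_b$, does not overlap $\Delta'$, and has volume $(h-1)|\Delta'|$. Thus $h|\Delta'|\le|\Delta_b|$ in all cases, that is, $\ip ta\le U^{d-1}e^\delta$. Therefore $a\le U^{d-1}e^\delta b$, and the bound on $\rho$ follows.
\end{proof}

Let $0<\gamma\le1$ and $R>\log(3d+3)$ be constants to be chosen. Go through $\{a\in X:\psi_a\ge r\}$ in order of decreasing $\psi_a$, and select greedily an $R$-separated subset $X'$. By \eqref{pack},
\begin{equation}\label{sub}
\sum_{a\in X'}\Lambda_a^{d+1}\gtrsim e^{-2dR}S(r).
\end{equation}
For $a\in X'$ let $m_a=\lceil\gamma\Lambda_a\rceil\le2\Lambda_a$, and put $\sigma=1/(2d^2(d+1))$. Using the Auerbach basis at $a$, define for $i,j\in\{0,\dots,m_a-1\}^d$
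\[
x_{a,j}=m_aa+\frac1{2d}\sum_kj_kw_k,\qquad
T_{a,i}=\Big\{t_a+\sigma\sum_k\frac{i_k+\theta_k}{m_a}w_k^*:\theta\in[0,1)^d\Big\}.
\]
Then $m_aa/2\le x_{a,j}\le3m_aa/2$, and $|T_{a,i}|\asymp\psi_a/m_a^d$ by \eqref{vol}. By \eqref{cent}, every point $t$ of $T_a=\bigcup_iT_{a,i}$ satisfies
\[
\Big(1-\frac1{2d}\Big)t_a\le t\le\Big(1+\frac1{2d}\Big)t_a .
\]
In particular $T_a\subset\Delta_a\subset D$. If $T_a$ meets $T_b$, then $\ip{t_a}b\le3$ and $\ip{t_b}a\le3$, so $\rho(a,b)\le\log(3d+3)$ by Lemma \ref{dist}. Hence all the sets $T_{a,i}$, $a\in X'$, are disjoint.

Let $A$ be the square matrix of order $n=\sum_{X'}m_a^d$ with entries
\[
A_{(a,i),(b,j)}=\frac1{|T_{a,i}|}\int_{T_{a,i}}e^{-\ip t{x_{b,j}}}dt .
\]

\begin{lemma}\label{det}
There is $C_1=C_1(d)$ such that, for each $\gamma$ and all $R\ge R(d,\gamma)$,
\[
\log|\det A|\ge-C_1\sum_{a\in X'}m_a^{d+1}.
\]
\end{lemma}

\begin{proof}
We use the operator norm on $\ell^\infty$, and write $A_{ab}$ for the blocks of $A$.

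Consider first a diagonal block, with $m=m_a$. For $t\in T_{a,i}$,
\[
\ip t{x_{a,j}}=\ip{t_a}{x_{a,j}}+\sigma\sum_k(i_k+\theta_k)\Big(\ip{w_k^*}a+\frac{j_k}{2dm}\Big),
\]
and $|\ip{w_k^*}a|\le1$. So $A_{aa}=D_1Z^{\otimes d}D_2$, where $D_1,D_2$ are diagonal with entries in $[e^{-Cm},e^{Cm}]$, and $Z=(q^{ij})_{0\le i,j<m}$ with $q=e^{-\sigma/(2dm)}$. The matrix $Z$ is a Vandermonde matrix whose nodes satisfy $|q^i-q^l|\ge c|i-l|/m$. The coefficients of its $i$th Lagrange polynomial have absolute sum at most $(Cm)^{m-1}/(i!\,(m-1-i)!)\le e^{C'm}$. Therefore
\begin{equation}\label{diag}
\|A_{aa}^{-1}\|\le e^{C_0m_a},\qquad|\det A_{aa}|\ge e^{-C_0m_a^{d+1}},\qquad C_0=C_0(d).
\end{equation}

The off-diagonal blocks need not be small, but they become small after conjugation. Put $s=2d+1$, $H_{aa}=0$, and
\[
H_{ab}=e^{s(\Lambda_a^2-\Lambda_b^2)}A_{aa}^{-1}A_{ab}\qquad(a\ne b).
\]
Then $\det A=\det(I+H)\prod_a\det A_{aa}$. With the notation of Lemma \ref{dist}, $\delta=\Lambda_b-\Lambda_a$. Since $\Lambda_b\ge1$ and $\delta\ge-d\ell$, we have
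\begin{align*}
m_a&\le2\Lambda_b(1+d\ell),\\
\Lambda_a^2-\Lambda_b^2&\le\Lambda_b\big(d\ell(2+d\ell)-\delta_+\big),\\
\log\|A_{ab}\|&\le d\log m_b-\frac{m_b\ip{t_a}b}4\le\Lambda_b\Big(2d-\frac{\gamma(e^\ell-1)}{4(d+1)}\Big).
\end{align*}
The term in $e^\ell$ dominates any polynomial in $\ell$. Hence for some $C_2=C_2(d,\gamma)$,
\[
\log\|H_{ab}\|\le\Lambda_b\big(C_2-s(d\ell+\delta_+)\big)\le\Lambda_b\big(C_2-s\rho(a,b)\big).
\]
If $R\ge C_2/s$, this gives $\|H_{ab}\|\le e^{C_2-s\rho(a,b)}$. As $s>2d$, \eqref{pack} shows that $\sum_b\|H_{ab}\|\le1/2$ for large $R$. Thus $|\det(I+H)|\ge2^{-n}$, and \eqref{diag} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The map $f\mapsto(|T_{a,i}|^{1/p-1}\int_{T_{a,i}}f)_{a,i}$ is a contraction from $L^p(D)$ to $\ell_p^n$. The class $\cM$ contains the convex hull of $0$ and the functions $e^{-\ip t{x_{b,j}}}$. The image of this hull is a simplex of volume $|\det A|\prod|T_{a,i}|^{1/p}/n!$. A ball of radius $\eps$ in $\ell_p^n$ has volume at most $(C\eps n^{-1/p})^n$. Therefore
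\[
\log N(\eps,p)\ge\sum_{a\in X'}m_a^d\Big(\log\frac{\psi_a^{1/p}n^{1/p-1}}\eps-C_3m_a\Big),
\]
where $C_3\ge1$ depends only on $d$ and $p$. Choose $\gamma=1/(2pC_3)$, and then $R$ as in Lemma \ref{det}. We have $n\le2^dS(r)$. So for $\eps=cr^{1/p}S(r)^{1/p-1}$ with $c$ small, the expression in parentheses is at least $\Lambda_a/(2p)$. By \eqref{sub},
\begin{equation}\label{low}
\log N\big(cr^{1/p}S(r)^{1/p-1},p\big)\gtrsim S(r).
\end{equation}
Replacing $r$ by $\lambda r$, $\lambda<1$, multiplies $r^{1/p}S(r)^{1/p-1}$ by at most $\lambda^{1/p}$. By Lemma \ref{count}, for fixed $\lambda$ it changes $S(r)$ by a bounded factor. The constants in the radii of \eqref{up} and \eqref{low} can thus be removed, and $S$ can be replaced by $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Project onto the indicators of the sets $T_{a,i}$. This shows that the covariance matrix of $(Y(x_{b,j}))$ dominates $A^{\mathsf T}\mathrm{diag}(|T_{a,i}|)A$. Bounding the Gaussian density by its maximum,
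\[
\PP(\sup|Y|\le\eps)\le\eps^n\,|\det A|^{-1}\prod|T_{a,i}|^{-1/2}.
\]
For $\eps=c\sqrt r$, the preceding computation bounds this by $e^{-c'S(r)}$. Combine this with \eqref{sbup} and Lemma \ref{count}.
\end{proof}

\begin{corollary}\label{cor}
If $d\ge3$, then $\Phi(r)\lesssim r^{-(d-2)/d}$ for every proper cone.
\end{corollary}

\begin{proof}
The sets $T_a\subset\Delta_a$ are defined for all $a\in X$. They have volume $\asymp\psi_a$, and bounded overlap by \eqref{pack}. So $W(r)\lesssim|\bigcup_{\psi_a\le r}\Delta_a|$. If $\psi_a\le r$, then $\Delta_a$ meets the section $D\cap\{\ip t{x_0}=s\}$ in a cap of relative volume at most $r/s^d$, because it contains the pyramid over that cap. In a convex body of dimension $d-1$, the union of the caps of relative volume at most $v$ has relative volume $\lesssim v^{2/d}$ \cite{BL}. Hence
\[
W(r)\lesssim\int_0^1s^{d-1}(r/s^d)^{2/d}ds\lesssim r^{2/d}.
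\]
Summing over dyadic ranges of $\psi_a$ gives $S(r)\lesssim r^{2/d-1}$.
\end{proof}

\section{Entropy over Polyhedral Cones}

This section proves Theorem \ref{t3}. Until the last step, $K$ is polyhedral. Put
\[
L=|\log\eps|,\qquad\ell=L^{3/4},\qquad h=L^{2/3},
\]
and write $\bar u=u_1+\dots+u_d$. The constant comes from the integral
\begin{equation}\label{weyl}
I=\int_{0<u_1<\dots<u_d}\int_{\R^d}\Big(L-\frac{\bar u}p-\frac\pi2|\xi|_1\Big)_+\frac{d\xi\,du}{(2\pi)^d}
=\Big(\frac{2p}{\pi^2}\Big)^d\frac{L^{2d+1}}{d!\,(2d+1)!}.
\end{equation}
We show that each flag of $K^*$ contributes $(1+o(1))I$ to the entropy.

For a cube $Q\subset\R^d$ with lower corner $u_Q$, put $\lambda_Q=L-\bar u_Q/p$. Let $\chi_Q$ be the convolution of $1_Q$ with the standard Gaussian density. It is entire, and $|\chi_Q(u+iv)|\le e^{|v|^2/2}\chi_Q(u)$. At real points whose sup-distance from $\partial Q$ is at least $h$, it differs from $1_Q$ by $O(e^{-h^2/2})$. This is smaller than every power of $\eps$.

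Choose a point $z_F$ in the relative interior of each nonzero face $F$ of $K^*$. For a flag $(F_k)$ write $z_k=z_{F_k}$, and call the cone generated by $z_1,\dots,z_d$ its \emph{chamber}. The chambers form a barycentric subdivision, so they tile $K^*$.

\medskip\noindent\emph{The upper bound.}
Fix a flag. For small $\theta>0$, the vectors $v_k=z_k-\theta z_{k-1}$, with $z_0=0$, lie in $K^*$. In the coordinates $t=\sum\tau_kv_k$, the chamber is $\{\tau_k\ge\theta\tau_{k+1}\ (k<d),\ \tau_d\ge0\}$. Put $\tau_k=e^{-u_k}$. Then $dt$ is a constant multiple of $e^{-\bar u}du$, and the part of the chamber in $D$ lies in
\[
\Omega=\{u:u_1\ge-C,\ u_k\le u_{k+1}+C\ (k<d)\}.
\]
Since $\ip{v_k}x\ge0$ on $K$, each $f\in\cM$ is a holomorphic function of $u$, bounded by $1$, on the polystrip $|\mathrm{Im}\,u_k|<\pi/2$.

Cover $\Omega$ by a grid of cubes of side $\ell$. The cubes with $\lambda_Q\le-\ell$ have total $dt$-measure $o(\eps^p)$, and on them we use the bracket $[0,1]$. For any other cube $Q$, let $Q'$ be the concentric cube of side $P=\ell+2h$, and put
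\[
\tilde f(u)=\sum_{j\in\Z^d}(f\chi_{Q'})(u+Pj).
\]
The translates of $\chi_{Q'}$ sum to $1$. Thus $\tilde f$ is bounded by $C$ on the polystrip, and $|\tilde f-f|\lesssim e^{-h^2/2}$ on $Q$. Shifting the contour shows that the Fourier coefficient of $\tilde f$ at $\xi\in(2\pi/P)\Z^d$ is at most $Ce^{-\pi|\xi|_1/2}$.

Discard the frequencies with $\pi|\xi|_1/2>\lambda_Q+2\ell$, and round the other coefficients to the mesh $e^{-\lambda_Q-2\ell}$. For large $L$, this determines $f$ on $Q$ with uniform error at most $e^{-\lambda_Q-\ell}$. The $p$th power of the size of the resulting bracket is at most
\[
o(\eps^p)+C\sum_Q\ell^de^{-\bar u_Q}e^{-p\lambda_Q-p\ell}=o(\eps^p).
\]
As $\tilde f$ is real on $\R^d$, there is one real parameter for each frequency. The logarithm of the number of choices is therefore at most
\[
\sum_Q\sum_\xi\Big(\lambda_Q-\frac\pi2|\xi|_1+O(\ell)\Big)_+=(1+o(1))I,
\]
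since after scaling by $L$ this is a Riemann sum for \eqref{weyl}. Adding over the flags gives $\log N_{[\,]}(\eps,p)\le(A_p(K)+o(1))L^{2d+1}$.

\medskip\noindent\emph{The lower bound.}
For each flag choose $x_1,\dots,x_d\in K$ such that $\ip\cdot{x_k}$ vanishes on $K^*$ exactly along $F_{k-1}$. We now use the coordinates $\tau_k=\ip t{x_k}=e^{-u_k}$, in which $u$ is defined on all of $\inte K^*$. The matrix $(\ip{z_l}{x_k})$ is triangular with positive diagonal. If $t=\sum\sigma_lz_l$, back substitution gives $\sigma_k=\tau_k/\ip{z_k}{x_k}+O(\sum_{l>k}\tau_l)$. Hence for large $C$ the region
\[
\Omega'=\{u:u_1>C,\ u_{k+1}>u_k+C\ (k<d)\}
\]
corresponds to a subset of $D$ in the interior of the chamber. In particular, the regions belonging to different flags are disjoint.

Take cubes $Q$ of side $\ell$ on a grid of spacing $\ell+h$. Keep those with $\lambda_Q>0$ whose $h$-neighborhood in the sup-distance lies in $\Omega'$. We claim that for $|\xi|_1\le L$ the function
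\begin{equation}\label{atom}
t\longmapsto\chi_Q(u(t))\,e^{i\ip\xi{u(t)}}
\end{equation}
is the Laplace transform of a complex measure on $K$ of total variation at most $L^Ce^{\pi|\xi|_1/2}$.

The function is a product, so it is enough to treat one factor $g(u)=\chi_J(u)e^{i\xi u}$, with an interval $J\subset[0,pL+\ell]$. The entire function $\hat g(s)=\int g(u)e^{-su}du$ satisfies $|\hat g(s)|\lesssim\ell e^{-(\mathrm{Im}\,s-\xi)^2/2}$ for $|\mathrm{Re}\,s|\le1/L$. In that strip, Stirling's formula gives $|1/\Gamma(s)|\lesssim(1+|s|)^2e^{\pi|\mathrm{Im}\,s|/2}$. Put
\[
m(y)=\frac1{2\pi i}\int_{\mathrm{Re}\,s=1/L}\frac{\hat g(s)}{\Gamma(s)}\,y^{s-1}ds .
\]
Fourier inversion gives $\int_0^\infty e^{-\tau y}m(y)dy=g(-\log\tau)$. For $y>1$ we move the contour to $\mathrm{Re}\,s=-1/L$, and obtain
\[
|m(y)|\le L^Ce^{\pi|\xi|/2}\min(y^{1/L},y^{-1/L})/y .
\]
Now integrate, take the product of the $d$ measures, and map $y$ to $\sum y_kx_k\in K$. This proves the claim.

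Consider all functions
\[
f=\sum_{\text{flags}}\sum_Q\chi_Q(u)P_Q(u),
\]
where $P_Q$ is a real trigonometric polynomial with frequencies $\xi\in(2\pi/\ell)\Z^d$, $\pi|\xi|_1/2\le\lambda_Q$. We require its sine and cosine coefficients at $\pm\xi$ to be multiples of $\delta_Q=e^{-\lambda_Q+(d+1)\ell}$ lying in $[0,e^{-\ell-\pi|\xi|_1/2}]$. The logarithm of the number of these functions is at least
\[
\sum_{\text{flags}}\sum_Q\sum_\xi\Big(\lambda_Q-\frac\pi2|\xi|_1-(d+2)\ell\Big)_+=(A_p(K)+o(1))L^{2d+1}.
\]
By the claim, their representing signed measures are all dominated in absolute value by a single measure $\mu_0$, of mass at most $L^Ce^{-\ell}\le1/2$. Adding the transform of $\mu_0$ therefore places all of them in $\cM$.

Two of these functions differ in some coefficient of some $P_Q$. The average over $Q$ of the absolute difference of the two polynomials is then at least $\delta_Q/2$. On $\{t:u(t)\in Q\}$ we have $\chi_Q\ge3^{-d}$. All other terms, including those from other flags, total at most $L^Ce^{-h^2/2}$ there. The $L^p(D)$ distance is thus at least
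\[
c\,\delta_Qe^{-(\bar u_Q+d\ell)/p}-o(\eps)\ge c\,\eps e^\ell-o(\eps)>2\eps .
\]
This proves the two entropy limits for polyhedral cones.

\medskip\noindent\emph{The small deviation constant.}
The general link between entropy and small balls \cite{KL} does not preserve constants, so we argue directly. The functions $e^{-\ip\cdot x}$, $x\in K$, together with $0$, form a compact subset of $L^2(D)$. Choose $k_1,k_2,\dots$ from this set, each at maximal distance $\sigma_i$ from the span of its predecessors. Then $\sigma_i\downarrow0$. In the Gram--Schmidt basis, the $i$th coordinate of each $f\in\cM$ is at most $\sigma_i$ in absolute value. Also $f$ lies within $\sigma_{j+1}$ of the span of $k_1,\dots,k_j$. Put $\Sigma(\eps)=\sum_i\log_+(\sigma_i/\eps)$.

Comparing the volume of $\conv(0,k_1,\dots,k_j)$ with that of a ball gives
\[
\log N(\eps,2)\ge\sum_{i\le j}\log\frac{\sigma_i}{2j\eps}.
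\]
Taking $\eps=\sigma_j/(2ej)$ and using the entropy bound, we get $\sigma_j\lesssim\exp(-cj^{1/(2d+1)})$. So only $O(L^{2d+1})$ of the $\sigma_i$ exceed $\eps/2$. The last display, and rounding of these coordinates, now give
\[
\Sigma(\eps L^C)\le\log N(\eps,2)\le\Sigma(\eps L^{-C}).
\]
Hence $\Sigma(\eps)\sim A_2(K)L^{2d+1}$.

The values of $Y$ corresponding to $k_1,k_2,\dots$ have successive conditional variances $\sigma_i^2$. Therefore $\PP(\sup|Y|\le\eps)\le e^{-\Sigma(\eps)}$. Conversely, $\sup|Y|\le\sum\sigma_i|\zeta_i|$ with independent standard normal $\zeta_i$. Let $j=\lceil L^{2d+2}\rceil$. The terms with $i>j$ have total expectation $o(\eps)$, so their sum is at most $\eps/2$ with probability at least $1/2$. We have $\omega(s)\le\log_+(Cj/s)+1/j$, by \eqref{omega} for $s\ge j$ and by a lower bound on the normal density for $s<j$. Thus
\[
-\log\PP(\sup|Y|\le\eps)\le\log2+\sum_{i\le j}\omega\Big(\frac\eps{2j\sigma_i}\Big)\le\Sigma(\eps L^{-C})+2 .
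\]
This proves the last limit for polyhedral cones.

\medskip\noindent\emph{Cones that are not polyhedral.}
We adapt the idea of \cite{Ve} of counting separately near many extreme rays. Note that $\log\ip t\cdot$ is $1$-Lipschitz for $\rho$ whenever $0\ne t\in K^*$.

\begin{lemma}\label{slice}
Let $K$ be any proper cone and $E$ an affine subspace of dimension $k$ through $x\in\inte K$. For each integer $s\ge1$, the set $E\cap B(x,ks)$ contains $s^k$ points that are $1$-separated for $\rho$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Otherwise choose $y$ parallel to $E$ with $\|y\|_x=1$. After changing its sign if necessary, $q=x+y$ satisfies $0\le q\le2x$ and $\ip tq=0$ for some nonzero $t\in K^*$. For $0\le j<s$, the point $(1-e^{-j})q+e^{-j}x$ lies in $B(x,s)$ and in the slice $E\cap\{\ip t\cdot=e^{-j}\ip tx\}$. These slices have dimension $k-1$ and mutual distance at least $1$. Apply induction in each of them.
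\end{proof}

Suppose $K$ is not polyhedral. Then $d\ge3$, and $K$ has infinitely many exposed rays by Straszewicz's theorem. Fix $t_0\in\inte K^*$ with $\ip{t_0}{x_0}=1$. Take $J$ distinct exposed rays, with generators $q_i$ satisfying $\ip{t_0}{q_i}=1$. Let $t_i\in K^*$ expose the $i$th ray, with $\ip{t_i}{x_0}=1$. For $s\le j<2s$ and $0\le l<s$, consider the affine subspace
\[
E_{ijl}=\{x:\ip{t_0}x=e^l,\ \ip{t_i}x=e^{l-j}\}.
\]
It has dimension $d-2$ and contains $e^l((1-e^{-j})q_i+e^{-j}x_0)$, which lies in $B(x_0,2s)$ for large $s$. If $i\ne i'$, then $t_i+t_{i'}\ge ct_0$ for some $c>0$. It follows that for large $s$ the sets $E_{ijl}\cap\inte K$ have mutual distance at least $1$.

By Lemma \ref{slice}, $B(x_0,ds)$ contains $Js^d$ points that are $1$-separated. After multiplication by $e^{ds}$ they lie in distinct cells of $x_0+K$ and satisfy $\psi\ge e^{-2d^2s}$. As $J$ is arbitrary, $V(r)/|\log r|^d\to\infty$. Since $S(r)\ge V(\sqrt r)\,|\log\sqrt r|^{d+1}$, we get $\Phi(r)/|\log r|^{2d+1}\to\infty$. Now apply Theorem \ref{t2}, and Theorem \ref{t1} with $p=1$, noting that $\|\cdot\|_1\le\|\cdot\|_p$ on $D$. The proof of Theorem \ref{t3} is complete.

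\section{Rate of the Maximum Likelihood Estimator}

We prove Theorem \ref{t4}, starting with the upper bound for polyhedral $K$. The first reduction is the standard one for convex models \cite{vdG}. Let $P$ be the true law, with density $g_0\in\cG_{\beta,A}$, and let $P_n$ be the empirical measure. For $g\in\cG$ put
\[
T_g=\frac{g-g_0}{g+g_0},\qquad\Delta(g)=\int\frac{(g-g_0)^2}{g+g_0}\asymp d_H^2(g,g_0).
\]
Then $|T_g|\le1$, $PT_g=-\Delta(g)/2$ and $PT_g^2\le\Delta(g)$. By concavity, the likelihood is nondecreasing along the segment from $g_0$ to $\hat g_n$. So every $g$ on this segment satisfies $P_nT_g\ge P_n\log(1+T_g)\ge0$. Thus $\Delta(\hat g_n)>\delta^2$ implies
\[
Z(\delta):=\sup_{\Delta(g)\le\delta^2}|(P_n-P)T_g|\ge\delta^2/2 .
\]
We shall show that
\begin{equation}\label{EZ}
\E Z(\delta)\le\delta^2/4\qquad\text{when }\delta^2\ge C(\log n)^{2d}/n .
\end{equation}
Talagrand's inequality \cite{Bo}, for functions bounded by $1$ and of variance at most $\delta^2$, then gives $\PP(\Delta(\hat g_n)>\delta^2)\le e^{-cn\delta^2}$. Integrating this tail bound proves the upper bound.

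In each chamber use the coordinates $t=\sum\tau_kz_k$, in which every $g\in\cG$ is coordinatewise nonincreasing. Consider the dyadic boxes $Q=\prod_k[\tau_{Q,k},2\tau_{Q,k})$ with all $\tau_{Q,k}\in[n^{-C},n^C]$. There are $O((\log n)^d)$ of them. For large $C$ the complement of their union has probability at most $1/n$, so it contributes at most $2/n$ to $\E Z(\delta)$.

Fix $H\ge3A$. Call $Q$ \emph{bad} for $g$ if $g(\tau_Q/2)>Hg_0(\tau_Q/2)$. In that case $g\ge3g_0$ on the box $Q/4$, and so
\[
\int_{Q/4}\frac{(g-g_0)^2}{g+g_0}\ge\frac13\int_{Q/4}g\ge\frac{H}{3\cdot4^d}P(Q).
\]
The boxes $Q/4$ are disjoint. We can therefore fix $H$ so that the bad boxes have total probability at most $\delta^2/24$ whenever $\Delta(g)\le\delta^2$. Also
\[
|(P_n-P)T_g1_Q|\le3P(Q)+(P_n(Q)-2P(Q))_+,
\]
and the last term has expectation at most $\mathrm{Var}(P_n(Q))/P(Q)\le1/n$. Bad boxes thus contribute at most $\delta^2/8+C(\log n)^d/n$ to $\E Z(\delta)$.

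On a box that is not bad, $g-g_0$ extends holomorphically to $\{\mathrm{Re}\,\tau_k>\tau_{Q,k}/2\}$. There it is bounded by $(H+1)g_0(\tau_Q/2)$, which is at most $(H+1)A^2\min_Qg_0$. By Taylor expansion at the center of $Q$, it equals on $Q$ a polynomial of degree at most $C\log n$, up to an error of at most $g_0/n$.

Let $s_g=(g-g_0)/g_0$ on the boxes that are not bad, and $s_g=0$ elsewhere. Then $Ps_g^2\lesssim\delta^2$. Moreover $s_g$ lies within $1/n$, uniformly, of a linear space that does not depend on $g$ and has dimension $O((\log n)^{2d})$. On these boxes $T_g=s_g/(2+s_g)$, which is a Lipschitz function of $s_g\ge-1$ vanishing at zero. Symmetrization and the contraction principle \cite{LT}, followed by the Cauchy--Schwarz inequality in the linear space, bound their contribution by
\[
C\delta\sqrt{(\log n)^{2d}/n}+C/n .
\]
Adding the three contributions gives \eqref{EZ}.

For the lower bounds let $K$ be any proper cone. We use the local entropy argument of Yang and Barron \cite{YB}. The density $w(t)=c_\beta(1+\ip t{x_0})^{-\beta}$ is the Laplace transform of a gamma measure on the ray through $x_0$. For $f\in\cM$ put
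\[
g_f=\frac w2\Big(2+f-\int fw\Big).
\]
Products of Laplace transforms are Laplace transforms, so $g_f\in\cG$. Since $w/2\le g_f\le3w/2$, we have $g_f\in\cG_{\beta,A}$ for large $A$. On this family, squared Hellinger distance and Kullback--Leibler divergence are both comparable to the squared $L^2(w)$ distance between the ratios $g_f/w$. These ratios form a convex set $\cF$ of diameter at most $1$.

Let $m(\delta)$ be the largest size of a $\delta/2$-separated subset of $\cF$ within a ball of radius $\delta$ centered in $\cF$. Contracting towards the center shows that $m$ is nonincreasing. By repeated halving of the radius, $\cF$ can be covered by $m(\delta)^{1+\log_2(1/\delta)}$ balls of radius $\delta$. The ratio $g_f/w$ determines $f$ up to an additive constant in $[0,1]$, and $w$ is bounded below on $D$. Therefore
\[
\log m(\delta)\ge\frac{c\log N(C\delta,2)}{|\log\delta|}-C .
\]
Put $k_n=\min\{\log m(n^{-1/3}),n^{1/3}\}$ and $\delta^2=ck_n/n$ with $c$ small. Then $m(\delta)\ge e^{k_n}$, and Fano's inequality gives $R_n\gtrsim k_n/n$. By Theorem \ref{t3}, $k_n\gtrsim(\log n)^{2d}$ for every cone, and $k_n/(\log n)^{2d}\to\infty$ when $K$ is not polyhedral. This completes the proof of Theorem \ref{t4}.

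\end{document}
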